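# A short proof of the validity of sup-norm bootstrap tests for covariance operators of functional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette and Kokot (2020) introduced bootstrap tests for the hypothesis that two covariance operators differ by at most a given amount in the sup-norm, both for two samples and for a change point. We give a short, self-contained proof that these tests are consistent and have asymptotic level $\alpha$. A single second moment inequality in a Hölder norm replaces the infinite-dimensional limit theory, and the triangle inequality reduces the change point problem to the two sample problem. The argument needs weaker moment and mixing conditions and works for every block length $l\to\infty$ with $l/n\to0$. We also make explicit a non-degeneracy condition, without which the statement about the exact level is false.

*Keywords:* covariance operator, functional time series, relevant hypotheses, change point, multiplier bootstrap, maximal inequality

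*AMS Subject Classification:* 62G10, 62M10, 60F17

## 1 Introduction

The second order structure of a time series of continuous curves is described by its covariance operator, which we identify with a continuous kernel. Let $C_1$ and $C_2$ be the kernels of two samples, or of one sample before and after a change point, and let $d=\sup_{t,u}|C_1(t,u)-C_2(t,u)|$. One may test the *classical* hypotheses

$$H_0:d=0\quad\text{versus}\quad H_1:d>0,\tag{1.1}$$

or, for a threshold $\Delta>0$, the *relevant* hypotheses

$$H_0^\Delta:d\le\Delta\quad\text{versus}\quad H_1^\Delta:d>\Delta.\tag{1.2}$$

The main result of Dette and Kokot (2020), henceforth DK, is the validity of a block multiplier bootstrap test for (1.2). This is their Theorem 3.2 for two samples and their Theorem 4.2 for a change point. Their proof applies or adapts nine theorems of Dette, Kokot and Aue (2020). These concern central limit theorems, bootstrap processes, the limit of the sup-norm, the estimation of extremal sets and the rate of the change point estimator.

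In this paper we prove all five theorems of DK without any of these results. Three observations make the proof short.

1. A weighted $\ell^p$-norm fits between two Hölder norms. Doob's inequality in $\ell^p$ then bounds the partial sums, the bootstrap sums and the effect of centring, using second moments only.
2. The test statistic and its bootstrap version lie between the same two maxima. No separate theory for the derivative of the sup-norm or for the convergence of the estimated extremal sets is needed.
3. The triangle inequality locates the change point up to $o_{\mathbb P}(n^{-1/2})$. This suffices to bring the change point statistic into the form of the two sample statistic.

Besides textbook facts on martingales and weak convergence, we use the invariance principle for *real* $\varphi$-mixing sequences and the smoothness inequality for the $\ell^p$-norm. Both are stated where they are applied.

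Section 2 contains the assumptions and the basic limit theorem. Sections 3 and 4 treat the two sample problem and the change point problem, and Section 5 contains the proofs. Theorems carry the same numbers as their counterparts in DK.

### 1.1 Related literature

The tests are those of DK, and the closest earlier proofs are those of DK and of Dette, Kokot and Aue (2020). Invariance principles in $C([0,1])$ under other mixing conditions are given by Bastian (2025) and by Kutta, Dette and Wang (2025). Heinrichs and Rodríguez (2026) treat Banach space valued series under physical dependence, using bracketing entropy and a big-block argument. As we do, they derive tightness of the partial sums and of the bootstrap from versions of one maximal inequality. Bastian (2026) proposes a self-normalized test for relevant changes in the mean. He assumes an invariance principle and the localization rate $o_{\mathbb P}(n^{-1/2})$, two properties that we prove here for covariance operators.

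The individual tools are classical, and our contribution is the way in which they are combined. The central limit theorem for independent Lipschitz processes is due to Jain and Marcus (1975), and its derivation from a type 2 inequality to Zinn (1977). The description of Hölder norms by weighted increments goes back to Ciesielski (1960). We use the martingale decomposition of McLeish (1975); for martingale methods in smooth Banach spaces see Dedecker, Merlevède and Pène (2012) and Cuny (2014). That two resampling replicates suffice is an idea of Hoeffding (1952), see also Bücher and Kojadinovic (2019). Lemma 5.4 is an elementary form of the directional delta method with an estimated derivative (Fang and Santos, 2019; Cárcamo, Cuevas and Rodríguez, 2020).

## 2 $C(T)$-valued random variables

Let $(T,\rho)$ be a compact metric space, and equip $T^2$ with the maximum metric. We write $\|\cdot\|$ for the sup-norm over all arguments, $\rightsquigarrow$ for weak convergence, and $\lesssim$ for an inequality up to a constant. Put $(f\otimes g)(t,u)=f(t)g(u)$, $f^{\otimes2}=f\otimes f$ and

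$$\|f\|_\gamma=\|f\|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\rho(x,y)^\gamma}.$$

For a triangular array, the mixing coefficient $\varphi(k)$ is the supremum of $|\mathbb P(B\mid A)-\mathbb P(B)|$ over all rows and all $j$. Here $A$ has positive probability and is determined by the first $j$ entries of the row, and $B$ is determined by the entries from $j+k$ on. We set $\varphi(0)=1$.

**Assumption 2.1.** Let $(\eta_{1,j})_j$ and $(\eta_{2,j})_j$ be centred, strictly stationary sequences in $C(T)$. Let $\mu\in C(T)$, $s^*\in(0,1)$ and $k^*=\lfloor ns^*\rfloor$. The observations are $X_{n,j}=\mu+\eta_{n,j}$, $1\le j\le n$, where $\eta_{n,j}$ equals $\eta_{1,j}$ for $j\le k^*$ and $\eta_{2,j}$ for $j>k^*$. Moreover:

- **(B1)** The packing numbers of $T$ satisfy $D(\omega)\lesssim\omega^{-\kappa}$ for some $\kappa>0$ and all $\omega\in(0,1]$.
- **(B2)** $\mathbb E\|\eta_{i,1}\|_\gamma^4<\infty$ for some $\gamma\in(0,1]$ and $i=1,2$.
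- **(B3)** The mixing coefficients of the array satisfy $\sum_k\varphi(k)^{1/2}<\infty$.

A stationary sequence is the special case in which the two sequences coincide.

**Remark 2.1.** These conditions follow from conditions (A1)–(A4) of DK.

Their (A1) requires $\int_0^\tau D(\omega)^{1/J}d\omega<\infty$ for the packing numbers of $T^2$ and some $J\ge2$. By monotonicity, $\omega D(\omega)^{1/J}$ is then bounded near $0$, which gives (B1). Their (A2) and (A3) imply $\mathbb E\|\eta\|^4<\infty$ and $\mathbb E(\|\eta\|M)^2<\infty$, where $M$ is a Lipschitz constant of the error curve $\eta$. Since

$$|\eta(t)-\eta(u)|\le\min\{2\|\eta\|,M\rho(t,u)\}\le\big(2\|\eta\|M\rho(t,u)\big)^{1/2},$$

(B2) holds with $\gamma=1/2$. Their (A4) is stronger than (B3). If $\rho$ is only totally bounded, one works on the completion of $(T,\rho)$, to which the paths extend.

Let $C_i=\mathbb E\eta_{i,1}^{\otimes2}$ and $C_{n,j}=\mathbb E\eta_{n,j}^{\otimes2}$, and define the long-run covariances

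$$\mathbb C_i(x,x')=\sum_{k\in\mathbb Z}\operatorname{Cov}\big(\eta_{i,0}^{\otimes2}(x),\eta_{i,k}^{\otimes2}(x')\big),\qquad x,x'\in T^2.$$

For a row $f=(f_1,\dots,f_n)$ and a block length $l$, let $b_k(f)=l^{-1/2}\sum_{j=k}^{k+l-1}f_j$ if $k\le n-l+1$, and $b_k(f)=0$ otherwise. With $w_j(s)=\min\{(ns-j+1)_+,1\}$, the interpolated partial sum process and its bootstrap versions are

$$\Pi f(s)=\frac1{\sqrt n}\sum_{j=1}^nw_j(s)f_j,\qquad \Pi^{(r)}f(s)=\frac1{\sqrt n}\sum_{k=1}^nw_k(s)\,\xi_k^{(r)}b_k(f),\qquad s\in[0,1].$$

The multipliers $\xi_k^{(r)}$ are independent standard normal variables, independent of the data. Finally, put $\tilde X_j=X_{n,j}-\bar X_n$ and $e_j=\tilde X_j^{\otimes2}-C_{n,j}$.

**Theorem 2.1.** *Let Assumption 2.1 hold, and let $l\to\infty$ with $l/n\to0$. Then*

$$\Pi e\rightsquigarrow\mathbb V,\qquad(\Pi^{(1)}e,\Pi^{(2)}e)\rightsquigarrow(\mathbb V^{(1)},\mathbb V^{(2)})$$

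*in $C([0,1]\times T^2)$ and in its square, respectively. Here $\mathbb V^{(1)},\mathbb V^{(2)}$ are independent copies of a centred Gaussian process $\mathbb V$ with*

$$\operatorname{Cov}\big(\mathbb V(s,x),\mathbb V(s',x')\big)=(s\wedge s'\wedge s^*)\,\mathbb C_1(x,x')+(s\wedge s'-s^*)_+\,\mathbb C_2(x,x').$$

For a stationary sequence and $s=1$, the first assertion is Theorem 2.1 of DK.

## 3 The two sample problem

From now on $T=[0,1]$, $\delta=C_1-C_2$ and $d=\|\delta\|$. Fix $\alpha\in(0,1)$. Given bootstrap statistics $K^{(1)},\dots,K^{(R)}$ with $R(1-\alpha)\ge1$, we write $K^{[\alpha]}$ for the $\lfloor R(1-\alpha)\rfloor$-th smallest of them.

We call a real random variable *regular* if $1-\alpha$ is an interior point of the range of its distribution function. In particular, every variable with a continuous distribution function is regular.

**Assumption 3.1.** The samples $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ come from two independent stationary sequences, each satisfying Assumption 2.1. With $N=m+n$ we have $m/N\to\lambda\in(0,1)$. The block lengths satisfy $l_1,l_2\to\infty$, $l_1/m\to0$ and $l_2/n\to0$.

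Let $\hat C_1=(m-1)^{-1}\sum_j\tilde X_j^{\otimes2}$ and $f^X_j=\tilde X_j^{\otimes2}-m^{-1}\sum_i\tilde X_i^{\otimes2}$. Define $\hat C_2$ and $f^Y$ in the same way from the second sample, and put $\hat\delta=\hat C_1-\hat C_2$ and $\hat d=\|\hat\delta\|$. The bootstrap process is

$$B^{(r)}=\sqrt{N/m}\;\Pi^{(r)}f^X(1)-\sqrt{N/n}\;\Pi^{(r)}f^Y(1),$$

where each sample has its own length, block length and independent multipliers. Let $Z$ be the centred Gaussian element of $C(T^2)$ with covariance

$$\lambda^{-1}\mathbb C_1+(1-\lambda)^{-1}\mathbb C_2.\tag{3.1}$$

(The minus sign in the corresponding formula of DK is a misprint.)

### 3.1 Classical hypotheses

With $K^{(r)}=\|B^{(r)}\|$, the test for (1.1) rejects if $\sqrt N\hat d>K^{[\alpha]}$.

**Theorem 3.1.** *Let Assumption 3.1 hold. If $d=0$ and $\|Z\|$ is regular, the rejection probability tends to $\alpha$ as $m,n,R\to\infty$. If $d>0$, it tends to $1$ for every fixed $R$.*

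### 3.2 Relevant hypotheses

Let $c_N\to\infty$ with $c_N/\sqrt N\to0$; DK take $c_N$ of order $\log N$. The extremal sets and their estimators are

$$\mathcal E^\pm=\{x:\pm\delta(x)=d\},\qquad\hat{\mathcal E}^\pm=\{x:\pm\hat\delta(x)\ge\hat d-c_N/\sqrt N\}.\tag{3.2}$$

With $\sup\emptyset=-\infty$, define

$$\Psi_0(h)=\max\Big\{\sup_{\mathcal E^+}h,\ \sup_{\mathcal E^-}(-h)\Big\},\qquad K^{(r)}=\max\Big\{\sup_{\hat{\mathcal E}^+}B^{(r)},\ \sup_{\hat{\mathcal E}^-}(-B^{(r)})\Big\}.\tag{3.3}$$

The test for (1.2) rejects if

$$\hat d>\Delta+K^{[\alpha]}/\sqrt N.\tag{3.4}$$

**Theorem 3.2.** *Let Assumption 3.1 hold and let $\Delta>0$.*

1. *If $d=\Delta$ and $\Psi_0(Z)$ is regular, the probability of (3.4) tends to $\alpha$ as $m,n,R\to\infty$. If $d<\Delta$, it tends to $0$ for every fixed $R$.*
2. *If $d>\Delta$, the probability of (3.4) tends to $1$ for every fixed $R$.*

**Remark 3.1.** DK do not state a regularity condition, but their proof uses the stronger property that the limit has a continuous distribution function. Some such condition is necessary: there is a model satisfying all their assumptions in which $d=\Delta$ and the test of nominal level $0.05$ has limiting size about $0.22$.

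The condition is mild. The variable $\|Z\|$ is regular for every $\alpha$ unless $Z=0$ almost surely. The variable $\Psi_0(Z)$ is regular for every $\alpha<1/2$ as soon as $Z$ has positive variance at one point of $\mathcal E^+\cup\mathcal E^-$. These claims are proved in Section 5.5.

## 4 Detecting changes in the covariance operator

**Assumption 4.1.** Assumption 2.1 holds with $s^*\in[\vartheta,1-\vartheta]$ for a given $\vartheta\in(0,1/2]$. The block length satisfies $l\to\infty$ and $l/n\to0$.

The CUSUM process and its maximum are

$$\mathbb U_n(s)=n^{-1/2}\big\{\Pi\tilde X^{\otimes2}(s)-s\,\Pi\tilde X^{\otimes2}(1)\big\},\qquad\hat{\mathbb M}_n=\sup_s\|\mathbb U_n(s)\|.$$

Since $\mathbb U_n$ is piecewise linear in $s$ and vanishes at $0$ and $1$, the supremum is attained at some $\tilde s\in\{1/n,\dots,(n-1)/n\}$. Let $\hat s$ be the point of $[\vartheta,1-\vartheta]$ closest to $\tilde s$, and let $\hat k=\lfloor n\hat s\rfloor$. Put

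$$\hat C_1=\frac1{\hat k}\sum_{j\le\hat k}\tilde X_j^{\otimes2},\qquad\hat C_2=\frac1{\lfloor n(1-\hat s)\rfloor}\sum_{j>\hat k}\tilde X_j^{\otimes2},\qquad\hat\delta=\hat C_1-\hat C_2.$$

With $\hat Y_j=\tilde X_j^{\otimes2}+\hat\delta\,\mathbf 1\{j>\hat k\}$ and $f_j=\hat Y_j-n^{-1}\sum_i\hat Y_i$, the bootstrap process is

$$\hat{\mathbb W}^{(r)}(s)=\Pi^{(r)}f(s)-s\,\Pi^{(r)}f(1).$$

DK stop the bootstrap sum one block earlier. We show in Section 5.4 that this makes no difference. Let $\mathbb W(s)=\mathbb V(s)-s\mathbb V(1)$.

### 4.1 Classical hypotheses

With $K^{(r)}=\|\hat{\mathbb W}^{(r)}\|$, the test for (1.1) rejects if $\sqrt n\,\hat{\mathbb M}_n>K^{[\alpha]}$.

**Theorem 4.1.** *Let Assumption 4.1 hold. If $d=0$ and $\|\mathbb W\|$ is regular, the rejection probability tends to $\alpha$ as $n,R\to\infty$. If $d>0$, it tends to $1$ for every fixed $R$.*

### 4.2 Relevant hypotheses

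The test for (1.2) is given by (3.2)–(3.4) with $N=n$ and

$$\hat d=\frac{\hat{\mathbb M}_n}{\hat s(1-\hat s)},\qquad B^{(r)}=\frac{\hat{\mathbb W}^{(r)}(\hat s)}{\hat s(1-\hat s)}.$$

Here we put $Z=\mathbb W(s^*)/(s^*(1-s^*))$. This process has covariance (3.1) with $\lambda=s^*$.

**Theorem 4.2.** *Let Assumption 4.1 hold and let $\Delta>0$. Then both assertions of Theorem 3.2 hold for this test as $n\to\infty$.*

For this result DK require, in addition to the conditions in Remark 2.1, a bounded Lipschitz constant $M$ and $l=n^\beta$ with $1/5<\beta<2/7$.

## 5 Appendix: Proofs of main results

### 5.1 A maximal inequality

In this subsection $(S,\rho)$ is a compact metric space satisfying (B1), and $|\cdot|_p$ denotes the norm of $\ell^p$.

**Lemma 5.1.** *There are $p\in[2,\infty)$ and a linear map $A:\{f:\|f\|_\gamma<\infty\}\to\ell^p$ such that*

$$\|f\|_{\gamma/2}\lesssim|Af|_p\lesssim\|f\|_\gamma.$$

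*Proof.* For $k\ge0$, let $S_k$ be a maximal subset of $S$ with mutual distances greater than $2^{-k}$. Let $P_k$ be the set of pairs $(x,y)$ of points of $S_k\cup S_{k+1}$ with $\rho(x,y)\le3\cdot2^{-k}$. Then $|P_k|\lesssim4^{k\kappa}$. Let $Af$ be the list of the numbers

$$f(x)\quad(x\in S_0),\qquad2^{k\gamma/2}\{f(x)-f(y)\}\quad((x,y)\in P_k,\ k\ge0).$$

For $p>\max\{2,4\kappa/\gamma\}$ we have

$$|Af|_p^p\lesssim\|f\|_\gamma^p\sum_k4^{k\kappa}2^{-k\gamma p/2}\lesssim\|f\|_\gamma^p.$$

Conversely, every entry of $Af$ is bounded by $|Af|_p$. For $x\in S$, choose $x_k\in S_k$ within distance $2^{-k}$ of $x$. Then $(x_k,x_{k+1})\in P_k$, and summing a geometric series gives $|f(x)-f(x_k)|\lesssim2^{-k\gamma/2}|Af|_p$. The case $k=0$ bounds $\|f\|$, and hence all increments with $\rho(x,y)>1$. If $2^{-k-1}<\rho(x,y)\le2^{-k}$, then $(x_k,y_k)\in P_k$, so that $|f(x)-f(y)|\lesssim\rho(x,y)^{\gamma/2}|Af|_p$. $\square$

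**Lemma 5.2.** *Let $f_1,\dots,f_n$ be centred random elements of $C(S)$ with $\mathbb E\|f_j\|_\gamma^2\le v^2$, whose mixing coefficients are bounded by a sequence satisfying (B3). Then, uniformly in $n$ and $l$,*

$$\mathbb E\sup_s\|\Pi f(s)\|_{\gamma/2}^2+\mathbb E\sup_s\|\Pi^{(r)}f(s)\|_{\gamma/2}^2\lesssim v^2.$$

*Proof.* For $p\ge2$ the $\ell^p$-norm satisfies

$$|x+y|_p^2\le|x|_p^2+L_x(y)+(p-1)|y|_p^2,$$

where the linear functional $L_x$ is the derivative of $|\cdot|_p^2$ at $x$ (see Pinelis, 1994, Section 2). For martingale differences $D_j$ in $\ell^p$ the linear term has mean zero. Summing over $j$ and applying Doob's inequality gives

$$\mathbb E\max_{k\le n}\Big|\sum_{j\le k}D_j\Big|_p^2\le4(p-1)\sum_{j\le n}\mathbb E|D_j|_p^2.\tag{5.1}$$

Let $U_j=Af_j$. Let $\mathbb E_j$ denote conditional expectation given $f_1,\dots,f_j$, with $\mathbb E_j=\mathbb E$ for $j\le0$. Let $\nu$ be the law of $U_j$, and let $\nu'$ be its conditional law given $f_1,\dots,f_{j-i}$. Since $\ell^p$ is separable, the definition of $\varphi$ shows that $|\nu'-\nu|$ has total mass at most $2\varphi(i)$ almost surely. By the Cauchy–Schwarz inequality,

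$$|\mathbb E_{j-i}U_j|_p^2=\Big|\int u\,d(\nu'-\nu)\Big|_p^2\le2\varphi(i)\int|u|_p^2\,d(\nu'+\nu).$$

The right-hand side has expectation $4\varphi(i)\mathbb E|U_j|_p^2\lesssim\varphi(i)v^2$.

Now write

$$U_j=\sum_{i=0}^{n-1}D_{j,i},\qquad D_{j,i}=\mathbb E_{j-i}U_j-\mathbb E_{j-i-1}U_j.$$

For fixed $i$, the $D_{j,i}$ are martingale differences in $j$, and $\mathbb E|D_{j,i}|_p^2\lesssim\varphi(i)v^2$. Therefore (5.1) and Minkowski's inequality yield

$$\Big(\mathbb E\max_{k\le n}\Big|\sum_{j\le k}U_j\Big|_p^2\Big)^{1/2}\lesssim\sqrt n\,v\sum_{i\ge0}\varphi(i)^{1/2}.$$

By Lemma 5.1, this is the bound for $\Pi f$. The same inequality for $l$ consecutive terms gives $\mathbb E|Ab_k(f)|_p^2\lesssim v^2$. The variables $\xi_k^{(r)}Ab_k(f)$ are martingale differences in $k$, so (5.1) gives the bound for $\Pi^{(r)}f$. $\square$

We record one more consequence of Doob's inequality. Let $h\in C(S)$ and $I\subset\{1,\dots,n\}$ depend on the data only, and let $h\mathbf 1_I$ be the row $(h\mathbf 1\{j\in I\})_j$. Each block contains at most $\min\{l,|I|\}$ points of $I$, and each point lies in at most $l$ blocks. Hence

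$$\mathbb E\big[\|\Pi^{(r)}(h\mathbf 1_I)\|^2\,\big|\,\text{data}\big]\le\frac4n\|h\|^2\,|I|\min\{l,|I|\}.$$

Because $l/n\to0$, it follows that

$$\|\Pi^{(r)}(h\mathbf 1_I)\|=o_{\mathbb P}(1)\quad\text{if}\quad\|h\|=O_{\mathbb P}(n^{-1/2})\quad\text{or}\quad\|h\|\,|I|=o_{\mathbb P}(\sqrt n).\tag{5.2}$$

### 5.2 Proof of Theorem 2.1

We use the following scalar result (Ibragimov, 1962; Billingsley, 1968, Theorem 20.1).

> Let $(y_j)$ be real, centred, strictly stationary and square integrable, with mixing coefficients satisfying (B3). Then $\sigma^2=\sum_{k\in\mathbb Z}\operatorname{Cov}(y_0,y_k)$ converges absolutely, $\mathbb E(\Pi y(1))^2\to\sigma^2$, and $\Pi y\rightsquigarrow\sigma\beta$ in $C([0,1])$, where $\beta$ is a standard Brownian motion.

The case $\sigma=0$ is included: tightness follows by adding an independent i.i.d. normal sequence, and the variances identify the limit. Both sequences in Assumption 2.1 inherit (B3), because each finite stretch of them has the law of a stretch of a sufficiently long row.

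Put $Q_j=\eta_{n,j}^{\otimes2}-C_{n,j}$. The space $T^2$ satisfies (B1), and $\|f^{\otimes2}\|_\gamma\le\|f\|_\gamma^2$. So Lemma 5.2 applies both to $Q$ and to $\eta=(\eta_{n,j})_j$.

**Step 1: centring.** Lemma 5.2 shows that $\|\Pi\eta\|$ and $\|\Pi^{(r)}\eta\|$ are $O_{\mathbb P}(1)$. In particular, the sample mean satisfies $\|\bar\eta\|=O_{\mathbb P}(n^{-1/2})$. Since

$$e_j-Q_j=\bar\eta^{\otimes2}-\eta_{n,j}\otimes\bar\eta-\bar\eta\otimes\eta_{n,j},$$

linearity and (5.2) show that $\Pi(e-Q)$ and $\Pi^{(r)}(e-Q)$ are $o_{\mathbb P}(1)$. It remains to prove the theorem with $Q$ in place of $e$.

**Step 2: the bootstrap variance.** Let $\Lambda$ be a finite linear combination of point evaluations on $T^2$. Let $\sigma_i^2$ be the long-run variance of $(\Lambda\eta_{i,j}^{\otimes2})_j$, and write $b_k=b_k(\Lambda Q)$. We claim that, uniformly in $s$,

$$\hat\tau_\Lambda(s):=\frac1n\sum_{k\le ns}b_k^2\ \xrightarrow{\ \mathbb P\ }\ \tau_\Lambda(s):=(s\wedge s^*)\sigma_1^2+(s-s^*)_+\sigma_2^2.\tag{5.3}$$

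At most $2l$ blocks straddle $k^*$ or extend beyond $n$. As $\mathbb Eb_k^2\lesssim1$, we may discard them.

Every other $b_k$ is a normalized sum of $l$ terms from one of the two stationary sequences. By the scalar result, $b_k^2$ converges in law together with its mean. Hence these variables are uniformly integrable, and $\mathbb E\hat\tau_\Lambda(s)\to\tau_\Lambda(s)$. Replacing $b_k^2$ by $b_k^2\wedge a$ thus changes $\hat\tau_\Lambda(s)$ arbitrarily little in $L^1$ if $a$ is large.

For $|k-k'|\ge l$, two truncated terms have covariance at most $a^2\varphi(|k-k'|-l+1)$. The truncated average therefore has variance at most

$$\frac{2a^2}{n}\Big(l+\sum_i\varphi(i)\Big)\to0.$$

This proves (5.3) for fixed $s$. The convergence is uniform because $\hat\tau_\Lambda$ is monotone and $\tau_\Lambda$ is continuous.

**Step 3: tightness.** Fix $x\in T^2$, and let $\Lambda$ be evaluation at $x$. The process $\Pi Q(\cdot,x)$ is tight, since it is obtained by joining two stationary partial sum processes at $k^*/n$. The process $\Pi^{(r)}Q(\cdot,x)$ has the law of the polygon through the points $(k/n,\beta(\hat\tau_\Lambda(k/n)))$, where $\beta$ is independent of the data. By (5.3), this polygon converges uniformly in probability to $\beta\circ\tau_\Lambda$, so it is tight as well.

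Let $V$ be $\Pi Q$ or $\Pi^{(r)}Q$, and let $x_1,\dots,x_q$ be an $\varepsilon$-net of $T^2$. If $x$ and $x'$ are within distance $\varepsilon$, then

$$|V(s,x)-V(s',x')|\le2(2\varepsilon)^{\gamma/2}\sup_{s''}\|V(s'')\|_{\gamma/2}+\max_{i\le q}|V(s,x_i)-V(s',x_i)|.$$

Lemma 5.2 controls the first term and the preceding paragraph controls the second. Since $V(0)=0$, the process $V$ is tight by the Arzelà–Ascoli theorem.

**Step 4: finite-dimensional distributions.** Take a partition $0=s_0<\dots<s_q=1$ containing $s^*$, and functionals $\Lambda_1,\dots,\Lambda_q$ as in Step 2. By the Cramér–Wold device, it suffices to show that the increments $\Lambda_i\{V(s_i)-V(s_{i-1})\}$ are asymptotically independent and centred normal with variances $\tau_{\Lambda_i}(s_i)-\tau_{\Lambda_i}(s_{i-1})$. By tightness, we may replace each $s_i$ by $\lfloor ns_i\rfloor/n$.

For $V=\Pi Q$, delete the first $\lfloor n^{1/4}\rfloor$ summands of each increment. This causes an error $O_{\mathbb P}(n^{-1/4})$. Each remaining sum involves one stationary sequence and has the required normal limit. The joint distribution function of these sums differs from the product of its marginals by at most $q\varphi(\lfloor n^{1/4}\rfloor)\to0$.

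For the bootstrap, consider all $2q$ increments of $\Pi^{(1)}Q$ and $\Pi^{(2)}Q$, with arbitrary functionals. Given the data, they are exactly independent and centred normal, and their variances are increments of the functions $\hat\tau_\Lambda$. By (5.3) and bounded convergence, their joint characteristic function has the required limit. $\square$

### 5.3 Proof of Theorems 3.1 and 3.2

In the next two lemmas, all bootstrap replicates are computed by the same rule from the data and from independent sets of multipliers.

**Lemma 5.3.** *Suppose that $L_N\rightsquigarrow L$ in $\mathbb R$, that $(K^{(1)},K^{(2)})$ converges weakly to two independent copies of $L$, and that $L$ is regular. Then $\mathbb P(L_N>K^{[\alpha]})\to\alpha$ as $N,R\to\infty$.*

*Proof.* Let $F$ be the distribution function of $L$, and let $\hat F$ be the empirical distribution function of $K^{(1)},\dots,K^{(R)}$. At a continuity point $a$ of $F$ we have $\mathbb E\hat F(a)\to F(a)$ and

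$$\operatorname{Var}\hat F(a)\le R^{-1}+\big|\operatorname{Cov}(\mathbf 1\{K^{(1)}\le a\},\mathbf 1\{K^{(2)}\le a\})\big|\to0.$$

By regularity, for small $\varepsilon>0$ there are continuity points $a<b$ with $F(a)=1-\alpha-\varepsilon$ and $F(b)=1-\alpha+\varepsilon$. Hence $a<K^{[\alpha]}\le b$ with probability tending to one. All limit points of the rejection probability therefore lie in $[\alpha-\varepsilon,\alpha+\varepsilon]$. $\square$

**Lemma 5.4.** *Suppose that $\hat\delta$, $\hat d$ and $B^{(r)}$ satisfy, for some random elements $H_N$ and $Z$ of $C(T^2)$:*

- *(a) $\|\hat\delta-\delta\|=O_{\mathbb P}(N^{-1/2})$;*
- *(b) $\hat d=\|\delta+N^{-1/2}H_N\|+o_{\mathbb P}(N^{-1/2})$, where $H_N\rightsquigarrow Z$;*
- *(c) $(B^{(1)},B^{(2)})$ converges weakly to two independent copies of $Z$.*

*Then the test (3.2)–(3.4) has the properties stated in Theorem 3.2.*

*Proof.* For $\varepsilon\ge0$ put

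$$E_\varepsilon=\{(x,\iota)\in T^2\times\{-1,1\}:\iota\delta(x)\ge d-\varepsilon\},\qquad\Psi_\varepsilon(h)=\max_{(x,\iota)\in E_\varepsilon}\iota h(x).$$

For $\varepsilon=0$ this agrees with (3.3). Let $\varepsilon_N=2c_N/\sqrt N$. We claim that, with probability tending to one,

$$\begin{aligned}\Psi_0(H_N)&\le\sqrt N\big(\|\delta+N^{-1/2}H_N\|-d\big)\le\Psi_{\varepsilon_N}(H_N),\\ \Psi_0(B^{(r)})&\le K^{(r)}\le\Psi_{\varepsilon_N}(B^{(r)}).\end{aligned}\tag{5.4}$$

The first line holds whenever $\|H_N\|\le c_N$. Indeed, $\iota\delta=d$ on $E_0$, which gives the lower bound. Every maximizer of $\iota(\delta+N^{-1/2}H_N)$ lies in $E_{\varepsilon_N}$ and satisfies $\iota\delta\le d$, which gives the upper bound.

The second line holds whenever $\|\hat\delta-\delta\|+|\hat d-d|\le c_N/\sqrt N$, because then

$$E_0\subset\{(x,\iota):\iota\hat\delta(x)\ge\hat d-c_N/\sqrt N\}\subset E_{\varepsilon_N}.$$

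By (a), (b) and $c_N\to\infty$, both events have probability tending to one.

The maps $\Psi_\varepsilon$ are $1$-Lipschitz. By compactness of $T^2$, they decrease to $\Psi_0$ as $\varepsilon\downarrow0$, and by Dini's theorem they do so uniformly on compact subsets of $C(T^2)$. Since $H_N$ and $B^{(r)}$ are tight, (5.4) gives

$$\sqrt N(\hat d-d)=\Psi_0(H_N)+o_{\mathbb P}(1),\qquad K^{(r)}=\Psi_0(B^{(r)})+o_{\mathbb P}(1).$$

The test rejects if $\sqrt N(\hat d-d)-K^{[\alpha]}>\sqrt N(\Delta-d)$. For $d=\Delta$, apply Lemma 5.3 with $L=\Psi_0(Z)$. For $d\ne\Delta$ and fixed $R$, the left-hand side is $O_{\mathbb P}(1)$, while the right-hand side tends to $+\infty$ if $d<\Delta$ and to $-\infty$ if $d>\Delta$. $\square$

**Proof of Theorem 3.2.** Apply Theorem 2.1 to each sample, with rows $e^X$ and $e^Y$. By independence,

$$H_N:=\sqrt N(\hat\delta-\delta)=\sqrt{N/m}\;\Pi e^X(1)-\sqrt{N/n}\;\Pi e^Y(1)+o_{\mathbb P}(1)\rightsquigarrow Z.$$

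This gives (a) and (b). The difference $e_j^X-f_j^X=m^{-1/2}\Pi e^X(1)$ does not depend on $j$ and is $O_{\mathbb P}(m^{-1/2})$. The same holds for the second sample. By (5.2), we may replace $f^X,f^Y$ by $e^X,e^Y$ in $B^{(r)}$, so Theorem 2.1 gives (c). Lemma 5.4 completes the proof. $\square$

**Proof of Theorem 3.1.** If $d=0$, then $\sqrt N\hat d=\|H_N\|$, and by (c) Lemma 5.3 applies with $L=\|Z\|$. If $d>0$, then $\sqrt N\hat d\to\infty$ in probability, while $\|B^{(r)}\|=O_{\mathbb P}(1)$. $\square$

### 5.4 Proof of Theorems 4.1 and 4.2

Let $g(s)=s\wedge s^*-ss^*$, and define $\mathbb W_n$ by

$$\mathbb U_n(s)=g(s)\delta+n^{-1/2}\mathbb W_n(s).\tag{5.5}$$

Since $\tilde X_j^{\otimes2}=e_j+C_1-\delta\mathbf 1\{j>k^*\}$, we have $\mathbb W_n(s)=\Pi e(s)-s\Pi e(1)+O(n^{-1/2})$ uniformly. Theorem 2.1 therefore gives $\mathbb W_n\rightsquigarrow\mathbb W$.

**Step 1: the location of the change.** Let $d>0$. Then $\|\mathbb U_n(s)\|\to g(s)d$ uniformly in probability, and $g$ has its unique maximum at $s^*$. Hence $\tilde s\to s^*$ in probability. With $a=g(\tilde s)/g(s^*)\in[0,1]$, equation (5.5) gives

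$$\mathbb U_n(\tilde s)=a\,\mathbb U_n(s^*)+n^{-1/2}\{\mathbb W_n(\tilde s)-a\mathbb W_n(s^*)\}.$$

The term in braces is $o_{\mathbb P}(1)$, because $\mathbb W_n$ is tight and $a\to1$ in probability. By the triangle inequality,

$$\|\mathbb U_n(s^*)\|\le\hat{\mathbb M}_n\le a\|\mathbb U_n(s^*)\|+o_{\mathbb P}(n^{-1/2}).$$

Since $\|\mathbb U_n(s^*)\|\to g(s^*)d>0$, this forces $1-a=o_{\mathbb P}(n^{-1/2})$. The form of $g$ shows that $|\hat s-s^*|\le|\tilde s-s^*|\le1-a$. We conclude that

$$\hat s-s^*=o_{\mathbb P}(n^{-1/2}),\qquad\hat{\mathbb M}_n=\|\mathbb U_n(s^*)\|+o_{\mathbb P}(n^{-1/2}).\tag{5.6}$$

**Step 2: the bootstrap.** Now let $d\ge0$. Then

$$d\,|\hat k-k^*|=o_{\mathbb P}(\sqrt n),$$

by (5.6) if $d>0$ and trivially if $d=0$. Moreover, all partial sums of $e$ are uniformly $O_{\mathbb P}(\sqrt n)$, and $\hat s\in[\vartheta,1-\vartheta]$. It follows that

$$\|\hat C_i-C_i\|=O_{\mathbb P}(n^{-1/2}),\qquad i=1,2.\tag{5.7}$$

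Next, write

$$\hat Y_j-C_1=e_j+\delta\big(\mathbf 1\{j>\hat k\}-\mathbf 1\{j>k^*\}\big)+(\hat\delta-\delta)\mathbf 1\{j>\hat k\}.$$

The average of these terms over $j$ is $O_{\mathbb P}(n^{-1/2})$. So $f-e$ is a sum of three rows of the form $h\mathbf 1_I$, each covered by (5.2). Therefore $\Pi^{(r)}f=\Pi^{(r)}e+o_{\mathbb P}(1)$, and Theorem 2.1 yields

$$(\hat{\mathbb W}^{(1)},\hat{\mathbb W}^{(2)})\rightsquigarrow(\mathbb W^{(1)},\mathbb W^{(2)}),\tag{5.8}$$

where the limits are independent copies of $\mathbb W$. Omitting the last block, as DK do, changes $\Pi^{(r)}f$ by at most one increment over an interval of length $1/n$. This is $o_{\mathbb P}(1)$ by tightness, so (5.8) also holds for their version.

**Proof of Theorem 4.1.** If $d=0$, then $\sqrt n\,\hat{\mathbb M}_n=\|\mathbb W_n\|$, and by (5.8) Lemma 5.3 applies with $L=\|\mathbb W\|$. If $d>0$, then $\sqrt n\,\hat{\mathbb M}_n\to\infty$ in probability, while $\|\hat{\mathbb W}^{(r)}\|=O_{\mathbb P}(1)$. $\square$

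**Proof of Theorem 4.2.** For $d>0$ we check the conditions of Lemma 5.4. Condition (a) follows from (5.7). Condition (b) holds with $H_n=\mathbb W_n(s^*)/g(s^*)$, by (5.5) and (5.6). Condition (c) follows from (5.8) and $\hat s\to s^*$.

If $d=0$, then $\hat d$ and $\|\hat\delta\|$ are $O_{\mathbb P}(n^{-1/2})$. With probability tending to one, we then have $\hat{\mathcal E}^\pm=T^2$, all $K^{(r)}\ge0$ and $\hat d<\Delta$. In that event the test does not reject. $\square$

### 5.5 Proof of the claims in Remark 3.1

Tsirel'son (1975) proved that the distribution function of the almost surely finite supremum of a separable centred Gaussian process can jump only at the left endpoint of its support. The support of a centred Gaussian law on a separable Banach space contains $0$. Hence the distribution functions of $\|Z\|$, $\|\mathbb W\|$ and $\Psi_0(Z)$ are continuous on $(0,\infty)$.

Each of these variables is therefore regular if its distribution function is smaller than $1-\alpha$ at $0$. For the two norms, this value is $0$ unless the process vanishes almost surely. For $\Psi_0(Z)$, it is at most $1/2$ if $Z$ has positive variance at an extremal point.

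For the counterexample, let $X_j$ be the constant function $\epsilon_j$, where the $\epsilon_j$ are independent random signs, and let $Y_j=0$. Take $\Delta=d=1$, and put $G_m=\sqrt m\,\bar\epsilon$. Then

$$\hat d-1=\frac{1-G_m^2}{m-1},\qquad f_j^X=-2\bar\epsilon(\epsilon_j-\bar\epsilon).$$

With probability tending to one, $\hat{\mathcal E}^+=T^2$ and $\hat{\mathcal E}^-=\emptyset$. Given the data, the variables $K^{(r)}/\sqrt N$ are then independent and centred normal. By the arguments for (5.2) and (5.3), their standard deviation is $2|G_m|m^{-1}(1+o_{\mathbb P}(1))$.

Let $G$ be standard normal with $(1-\alpha)$-quantile $z$. As $m,n,R\to\infty$, the rejection probability tends to $\mathbb P(1-G^2>2z|G|)$. For $\alpha=0.05$ this equals $\mathbb P(|G|<\sqrt{1+z^2}-z)\approx0.22$. $\square$
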